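# A short proof of the Haynes–White theorem on periodic points of group automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haynes and White showed that if $r$ is multiplicative and $r(p^a)-r(p^{a-1})>20.1\,a\log p$, then some compact group automorphism has $\asymp e^{r(n)}$ points of period $n$. We give a simpler proof, which also lowers $20.1$ to any constant above $40/3$. A rounding argument removes the need for primes in short intervals. What remains is Bertrand's postulate in progressions, which we prove without quoting Linnik's theorem, a zero-density theorem or the Deuring–Heilbronn phenomenon.

## 1. Introduction

For an automorphism $T$ of a compact group, let $F_n(T)$ be the number of fixed points of $T^n$.

**Theorem 1.** *Let $\kappa>40/3$, and let $r:\mathbb N\to\mathbb R$ be multiplicative with*
$$r(p^a)-r(p^{a-1})>\kappa\,a\log p$$
*for all primes $p$ and all $a\ge1$. Then there is an automorphism $T$ of a compact abelian group with $F_n(T)\asymp e^{r(n)}$ for all $n\ge 1$.*

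The case $\kappa=20.1$ is the main theorem of Haynes and White [HW, Theorem 1.1]. For $\kappa=13.4$ they obtain only $\log F_n(T)\sim r(n)$ [HW, Theorem 1.2], so Theorem 1 contains both results. We deduce it from the following statement, which contains [HW, Theorem 1.5].

**Theorem 2.** *Let $0<\varepsilon\le1$. If $q\ge q_0(\varepsilon)$, $(a,q)=1$ and $x\ge q^{40/3}$, then $[x,e^\varepsilon x]$ contains a prime $p\equiv a\pmod q$.*

### Previous work

Ward [W] used products of finite fields and Linnik's theorem to realise every value of $\lim n^{-1}\log F_n(T)$. Haynes and White refine his construction, and theirs is the only proof of their theorem that I know. It needs primes $p\equiv1\pmod n$ in intervals $[x,x+x/n^{1+\epsilon})$. To find them it quotes an explicit zero-free region, Graham's explicit Deuring–Heilbronn theorem, Huxley's zero-density theorem and Siegel's theorem. The density theorem is used in log-free form with implied constant $1$. Their numerical values depend on that constant, for which I know no source.

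The exponent in Theorem 2 is not a record for problems of this kind. Much longer arguments give Linnik's constant as $5.5$ (Heath-Brown [HB]) and $5$ (Xylouris [X]), and give lower bounds for $\pi(x;q,a)$ when $x\ge q^8$ (Maynard [M]). Recent proofs of Linnik's theorem designed for simplicity give the exponents $350$ [MMT] and $138$ [Gv], which are too large here. The zero-free half-plane $\Re s>7/8$ announced by OpenAI in 2026 (see [Q]) would supply the primes, but it is a far deeper result.

### What is new

1. **No short intervals.** Haynes and White choose each prime independently, so their rounding errors must be summable. We let each prime cancel the earlier errors. Intervals $[x,ex]$ then suffice (§2).
2. **A short, complete proof of Theorem 2.** One application of Cauchy–Schwarz bounds the first $80$ zeros, with no case division by the type of character or zero (§4). A Blaschke product counts the rest, with no selection of well-spaced zeros (§5). One positivity argument handles an exceptional zero (§6). The numerical work is a small table and a sum of six terms.

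The analytic part adapts known ideas. The Jensen formula, the use of Cauchy–Schwarz and the positivity argument come from [HB, §§3, 12, 6]. The mollifier is that of Selberg and Graham (see [HB, §11]). The Blaschke product inequality is of the kind familiar from the Nyman–Beurling criterion.

We bypass the short-interval result [HW, Theorem 1.6]. We do not reprove it, or its non-multiplicative application [HW, Theorem 2.1(i)]. Section 8 shows that some theorem of Linnik type is unavoidable.

## 2. Theorem 2 implies Theorem 1

Put $s(n)=\sum_{d\mid n}\mu(n/d)r(d)$, so that $r(n)=\sum_{d\mid n}s(d)$. Suppose $n>1$ has $k$ distinct prime factors. Since $uv\ge2(u+v)$ for $u,v\ge4$,
$$s(n)=\prod_{p^a\|n}\bigl(r(p^a)-r(p^{a-1})\bigr)\ge\prod_{p^a\|n}\kappa\log p^a\ge2^{k-1}\kappa\log n .$$

Fix $n_0\ge q_0(1)$ with $(\kappa-40/3)\log n_0\ge1$. We choose primes $p_n\equiv1\pmod n$ for $n>n_0$, inductively, so that
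$$E(n):=\sum_{d\mid n,\ d>n_0}\bigl(\log p_d-s(d)\bigr)\in[0,1]\qquad\text{for all }n .$$
For $n\le n_0$ the sum is empty. For $n>n_0$, Möbius inversion gives $E(n)=\log p_n-t_n$, where
$$t_n=s(n)+\sum_{d\mid n,\ d<n}\mu(n/d)E(d)$$
is already determined. Exactly $2^{k-1}$ divisors have $\mu(n/d)=-1$, so
$$t_n\ge2^{k-1}(\kappa\log n-1)\ge\tfrac{40}3\log n .$$
Theorem 2 provides a prime $p_n\equiv1\pmod n$ with $t_n\le\log p_n\le t_n+1$, as required.

As in [W, HW], let $T$ act on $\prod_{d>n_0}\mathbb Z/p_d\mathbb Z$ by multiplying the $d$th coordinate by a unit of order $d$. A point is fixed by $T^n$ exactly when its $d$th coordinate vanishes for every $d\nmid n$. Hence
$$\log F_n(T)=\sum_{d\mid n,\ d>n_0}\log p_d=r(n)+E(n)-\sum_{d\mid n,\ d\le n_0}s(d)=r(n)+O(1).\qquad\blacksquare$$

## 3. Reduction of Theorem 2 to one inequality

Put
$$Q=q^{1/3},\qquad \mathcal L=\log Q .$$
Throughout, $q$ is large, $o(1)$ refers to $q\to\infty$, and characters are modulo $q$. Let $\delta_\chi$ be $1$ for the principal character $\chi_0$ and $0$ otherwise. Zeros $\rho=\beta+i\gamma$ are counted with multiplicity, and trivial zeros are included.

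We use the following classical facts.

**(A) Character sums.** For $\chi\ne\chi_0$, the sum $\sum_{n\le N}\chi(n)$ is $O(q^{1/2}\log q)$ (Pólya–Vinogradov). By Burgess [B] its modulus is also at most $N^{2/3}Q^{1/3+o(1)}$.

**(B) Textbook facts on zeros** [D]. The function $(s-1)^{\delta_\chi}L(s,\chi)$ is entire of order $1$. Apart from simple zeros at negative integers, its zeros have $0\le\beta<1$, and $O(\log q(|t|+2))$ of them have $|\gamma-t|\le1$. Zeros of $\zeta$ satisfy $1-\beta\gg1/\log(|\gamma|+2)$. Real zeros of real characters satisfy $1-\beta\ge q^{-o(1)}$ (Siegel).

**(C) Selberg's weights** [HR, Ch. 3]. For $W>1$ there are real $\xi_d$, supported on $d\le W$ with $(d,q)=1$, such that $\xi_1=1$, $|\xi_d|\le1$ and
$$\sum_{d,e}\frac{\xi_d\xi_e}{[d,e]}\le\frac q{\varphi(q)\log W}.$$

**(D) The Barban–Vehov weights** (Graham [G]). Let $1<U<V$. Put $\psi_d=\mu(d)\min\bigl(1,\frac{\log(V/d)}{\log(V/U)}\bigr)$ for $d\le V$, and $\psi_d=0$ otherwise. Then $\alpha(n)=\sum_{d\mid n}\psi_d$ vanishes for $1<n\le U$, and for all $N\ge1$
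$$\sum_{1<n\le N}\alpha(n)^2\le\frac N{\log(V/U)}+O\Bigl(\frac N{\log^2(V/U)}\Bigr).$$

**Burgess's bound is not needed for the constant $20.1$.** With $Q=q^{1/2}$, the second bound in (A) follows from Pólya–Vinogradov and the trivial bound. Everything below holds verbatim for this $Q$, and gives both theorems with $20$ in place of $40/3$.

List the zeros of $\prod_\chi L(s,\chi)$ with $\beta\ge\frac12$ and $|\gamma|\le\mathcal L^2$ as
$$\rho_j=\beta_j+i\gamma_j,\qquad \beta_j=1-\lambda_j/\mathcal L,\qquad 0<\lambda_1\le\lambda_2\le\cdots,$$
and let $\chi_j$ be the character to which $\rho_j$ belongs. By (B), each character contributes $O(\mathcal L^3)$ zeros, and $\lambda_j\gg\mathcal L/\log\mathcal L$ if $\chi_j=\chi_0$. We shall prove that
$$\sum_je^{-40\lambda_j}\le1-\frac1q.\tag{1}$$

**Proof of Theorem 2 from (1).** Let $x\ge Q^{40}$ and $m=\lceil\mathcal L\rceil$. Let $w$ be the $m$-fold convolution of the uniform probability density on $[0,\varepsilon/m]$. Then $0\le w\le m/\varepsilon$, and $w$ is supported on $[0,\varepsilon]$. Its transform $\hat w(z)=\int w(u)e^{zu}du$ satisfies
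$$|\hat w(z)|\le\min\bigl(1,\,2m/(\varepsilon|z|)\bigr)^m\qquad(\Re z\le0).$$
Mellin inversion and orthogonality give the usual explicit formula
$$\varphi(q)\sum_{n\equiv a\ (q)}\frac{\Lambda(n)}n\,w\Bigl(\log\frac nx\Bigr)=1-\sum_\chi\bar\chi(a)\sum_{L(\rho,\chi)=0}x^{\rho-1}\hat w(\rho-1).$$
Zeros with $|\gamma|>\mathcal L^2$ contribute $\ll q^2(3/(\varepsilon\mathcal L))^{m-2}\ll q^{-2}$. The remaining zeros with $\beta<\frac12$, and the proper prime powers on the left, contribute $\ll q^{1+o(1)}x^{-1/2}\ll q^{-2}$. Each $\rho_j$ contributes at most $e^{-40\lambda_j}$ in modulus. So by (1) the primes contribute at least $q^{-1}-O(q^{-2})>0$. ∎

## 4. The first zeros

Put $\eta=\mathcal L^{-1/3}$.

**Lemma 3.** *Let $s=\sigma+it$, with $\sigma=1+o(1)$ and $|t|\le q^{o(1)}$, be neither a zero nor a pole of $L(\cdot,\chi)$. Suppose that at most one zero has both $\beta>\sigma$ and $|\rho-s|\le1$. Then*
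$$-\Re\frac{L'}L(s,\chi)\le\delta_\chi\Re\frac1{s-1}+(1-\delta_\chi)\frac{\mathcal L}2-\sum_{|\rho-s|\le\eta}\Re\frac1{s-\rho}+o(\mathcal L).$$

*Proof.* Let $f(z)=(z-1)^{\delta_\chi}L(z,\chi)$, $R=\frac15$ and $u(\theta)=\log|f(s+Re^{i\theta})|$. The differentiated Poisson–Jensen formula is
$$\Re\frac{f'}f(s)=\sum_{|\rho-s|<R}\Re(s-\rho)\Bigl(\frac1{|s-\rho|^2}-\frac1{R^2}\Bigr)+\frac1{\pi R}\int_0^{2\pi}u(\theta)\cos\theta\,d\theta .$$
The sum has $O(\mathcal L)$ terms. Those with $|\rho-s|>\eta$ are nonnegative, with at most one exception of size $O(1/\eta)$. So the sum is at least $\sum_{|\rho-s|\le\eta}\Re\frac1{s-\rho}-o(\mathcal L)$. It remains to show that the last term of the formula is at least $-(1-\delta_\chi)\mathcal L/2-o(\mathcal L)$.

We have
$$u(\theta)\le(1-\delta_\chi)\mathcal LR\max(-\cos\theta,0)+o(\mathcal L).$$
For $\chi\ne\chi_0$ this follows by partial summation, using the trivial bound for $N\le Q$ and the second bound in (A) for $N>Q$. For $\chi_0$ it follows from $(z-1)\zeta(z)\ll|z|^2$ and $\prod_{p\mid q}2=q^{o(1)}$. So the half-circle $\cos\theta\le0$ contributes at least $-(1-\delta_\chi)\mathcal L/2-o(\mathcal L)$.

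Next, $\int|u|\ll\mathcal L$. Indeed $u\le O(\mathcal L)$, while the Poisson integral of $u$ at $s+R/2$ is at least $\log|f(s+R/2)|\ge-O(1)$. So for fixed $c>0$ the arcs $0<\cos\theta<c$ contribute $O(c\mathcal L)$. Where $\cos\theta\ge c$, the Euler product gives $u\ge-O_c(1)$. Since $c$ is arbitrary, the lemma follows. ∎

**Lemma 4.** *For each fixed $N$,*
$$\frac1{1+5\lambda_N}\le\frac1{10}+\sqrt{\frac{N+9}{10N}}+o(1).$$

*Proof.* We may assume $\lambda_N\le1$, so $\chi_1,\dots,\chi_N$ are non-principal. Put
$$\sigma=1+\frac1{5\mathcal L},\qquad P(t)=\frac1{1+(5\mathcal Lt)^2},\qquad \langle g\rangle=\frac1{5\mathcal L}\sum_{(n,q)=1}\frac{\Lambda(n)}{n^\sigma}g(n).$$
For $s=\sigma+it$ and $k\le N$ we have
$$\Re\frac1{s-1}=5\mathcal LP(t),\qquad \Re\frac1{s-\rho_k}\ge\frac{5\mathcal LP(t-\gamma_k)}{1+5\lambda_N}.$$
Since $\sigma>1$, we may discard any zeros from the sum in Lemma 3. We may also insert any $\rho_k$ with $|\rho_k-s|>\eta$, at a cost of at most $1/\eta=o(\mathcal L)$. Therefore
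$$\Re\langle\chi(n)n^{-it}\rangle\le\delta_\chi P(t)+\frac{1-\delta_\chi}{10}-\sum_{k\le N,\ \chi_k=\chi}\frac{P(t-\gamma_k)}{1+5\lambda_N}+o(1).\tag{2}$$
Let
$$D(n)=\sum_{j\le N}\chi_j(n)n^{-i\gamma_j},\qquad S=\sum_{j,k\le N,\ \chi_j=\chi_k}P(\gamma_j-\gamma_k)\ge N .$$
Applying (2) to each term of $D$ and of $|D|^2$ gives
$$-\Re\langle D\rangle\ge\frac S{1+5\lambda_N}-\frac N{10}-o(1),\qquad\langle|D|^2\rangle\le S+\frac{N^2-N}{10}+o(1).$$
Also $\langle1\rangle\le1+o(1)$. By Cauchy–Schwarz,
$$\frac1{1+5\lambda_N}\le\frac N{10S}+\sqrt{\frac1S+\frac{N^2-N}{10S^2}}+o(1).$$
The right side decreases in $S$, so we may replace $S$ by $N$. ∎

For large $q$, Lemma 4 gives the following bounds.

| $N$ | 2 | 3 | 4 | 6 | 16 | 80 |
|---|---|---|---|---|---|---|
| $\lambda_N>$ | 0.037 | 0.07 | 0.098 | 0.13 | 0.2 | 0.26 |

## 5. The remaining zeros

**Lemma 5.** *For large $q$ and all $\tau>0$,*
$$\sum_{\lambda_j\ge\tau}e^{-40\lambda_j}\le\frac{25}\tau e^{-22\tau}.$$

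*Proof.* We show that, uniformly for $\lambda>0$,
$$\sum_{\lambda_j<\lambda}(\lambda-\lambda_j)\le(1+o(1))\frac{e^{18\lambda}}{2.94\,\lambda}.\tag{3}$$
Multiplying (3) by $1600e^{-40\lambda}$ and integrating over $\lambda\ge\tau$ then proves the lemma, because $1600/(2.94\cdot22)<25$.

If $\lambda>\mathcal L/4$, then (3) is trivial, as the whole list has $\ll q\mathcal L^3\ll\lambda^3e^{12\lambda}$ members. The $O(\mathcal L^3)$ zeros belonging to $\chi_0$ occur in (3) only when $\lambda\gg\mathcal L/\log\mathcal L$, and are then negligible. So let $\sigma=1-\lambda/\mathcal L\in[\frac34,1)$, and consider only $\chi\ne\chi_0$.

Take the weights in (C) and (D), with
$$W=Q^{0.49},\quad U=Q^4,\quad V=Q^{5.5},\quad\text{and put}\quad X=Q^9,\quad Z=\mathcal L^4 .$$
Let $\nu(n)=\sum_{d\mid n}\xi_d$. Let $k(v)=Ze^{-Zv}$ for $v\ge0$ and $k(v)=0$ for $v<0$. Define
$$g_\chi(v)=\sum_{n\ge1}\alpha(n)\nu(n)\chi(n)n^{-\sigma}k(v-\log n),\qquad h_\chi=g_\chi-k .$$
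Thus $h_\chi$ is the same sum restricted to $n>U$.

Write $y=e^v$. The weight $n^{-\sigma}k(v-\log n)$ increases for $n\le y$, is at most $Zy^{-\sigma}$, and vanishes for $n>y$. Expanding $\alpha(n)\nu(n)=\sum_{[d,e]\mid n}\psi_d\xi_e$ and applying Pólya–Vinogradov gives
$$g_\chi(v),\ h_\chi(v)\ll q^{1/2+o(1)}VWy^{-\sigma}.\tag{4}$$
We estimate $\|h_\chi\|$, the norm in $L^2(0,\infty)$, from below and from above.

*Lower bound.* By (4), the Laplace transform $\Phi(z)=\int_0^\infty g_\chi(v)e^{-zv}dv$ is holomorphic for $\Re z>-\sigma$. By analytic continuation from large $\Re z$,
$$\Phi(z)=\frac Z{Z+z}\,L(\sigma+z,\chi)\sum_{d,e}\frac{\psi_d\xi_e\chi([d,e])}{[d,e]^{\sigma+z}} .$$
So $\Phi$ vanishes, with multiplicity, at the points $z_j=\rho_j-\sigma$ for which $\chi_j=\chi$ and $\lambda_j<\lambda$. These have positive real part. Let
$$B(z)=\prod\frac{z-z_j}{z+\bar z_j}$$
be their Blaschke product. Since $|B|=1$ on the imaginary axis, the Paley–Wiener theorem shows that $\Phi/B$ is the Laplace transform of some $g^*\in L^2(0,\infty)$ with $\|g^*\|=\|g_\chi\|$. Now
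$$\int g_\chi k=Z\Phi(Z)=B(Z)\int g^*k .$$
Hence
$$\|h_\chi\|^2\ge\|g_\chi\|^2-2|B(Z)|\,\|g_\chi\|\,\|k\|+\|k\|^2\ge\bigl(1-|B(Z)|^2\bigr)\|k\|^2 .$$
Here $\|k\|^2=Z/2$ and $|B(Z)|^2=\prod\bigl(1-4Z\,\Re z_j/|Z+z_j|^2\bigr)$. Both $\max|z_j|$ and $\sum\Re z_j$ are $O(\mathcal L^3)=o(Z)$. Therefore
$$\|h_\chi\|^2\ge(2-o(1))\sum\Re z_j=\frac{2-o(1)}{\mathcal L}\sum_{\chi_j=\chi,\ \lambda_j<\lambda}(\lambda-\lambda_j).\tag{5}$$

*Upper bound.* For $y\le U$ we have $h_\chi(v)=0$. By (4) and $q\le Q^3$, the range $y>X$ contributes to $\sum_{\chi\ne\chi_0}\|h_\chi\|^2$ at most
$$q^{2+o(1)}(VW)^2X^{-2\sigma}\le Q^{-0.01}e^{18\lambda}.$$

Let $U<y\le X$. As a function of real $n\in(0,y]$, the weight $n^{-1}k(v-\log n)$ increases to $Z/y$ and has integral $1$. Its sum over a residue class modulo $M$ is therefore $1/M+O(Z/y)$. So for $(a,q)=1$, (C) gives
$$\varphi(q)\sum_{n\equiv a\ (q)}\frac{\nu(n)^2}nk(v-\log n)\le\frac1{\log W}+O\Bigl(\frac{qW^2Z}U\Bigr)=\frac{1+o(1)}{\log W}.$$
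Orthogonality of characters, followed by Cauchy–Schwarz in each residue class, now yields
$$\sum_\chi|h_\chi(v)|^2\le\frac{1+o(1)}{\log W}\sum_{1<n\le X}\alpha(n)^2n^{1-2\sigma}k(v-\log n).$$
Integrate over $v$ using $\int k=1$, and apply (D) with partial summation. The range $y>X$ is absorbed in the error, and we obtain
$$\sum_{\chi\ne\chi_0}\|h_\chi\|^2\le\frac{1+o(1)}{\log W\,\log(V/U)}\cdot\frac{X^{2-2\sigma}}{2-2\sigma}=(1+o(1))\frac{e^{18\lambda}}{1.47\,\lambda\mathcal L}.$$
Comparison with (5) proves (3). ∎

## 6. An exceptional zero

Suppose that $\lambda_1<0.037$. Then $\lambda_1<\lambda_2$ by the table. The list of zeros is invariant under $(\chi,\rho)\mapsto(\bar\chi,\bar\rho)$, so $\rho_1$ and $\chi_1$ are real. By (B), $\chi_1\ne\chi_0$ and $\lambda_1\ge q^{-o(1)}$.

(Granville's explicit form [Gv, Corollary 2] of OpenAI's recent theorem on Siegel zeros rules this case out. A reader who accepts that preprint may skip this section. We do not rely on it.)

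**Lemma 6.** *If $\lambda_1<0.037$ and $q$ is large, then $e^{-4\lambda_2}\le6\lambda_1$.*

*Proof.* We may assume $e^{4\lambda_2}\le1/\lambda_1$. Then $Y:=\mathcal L^2e^{4\lambda_2}=q^{o(1)}$ and $\beta_2=1-o(1)$.

*Choice of a zero.* Let $b(H)$ be the largest real part of a zero of $\prod_\chi L(s,\chi)$, other than $\rho_1$, with $|\gamma|\le H$. We have $\beta_2\le b(Y)\le b(2Y)\le\dots<1$. So some integer $1\le m\le Y$ satisfies $b((m+1)Y)-b(mY)\le1/Y$. Take a zero $\rho^*=\beta^*+i\gamma^*$ attaining $b(mY)$, with character $\chi^*$. Choose $\sigma<1$, $\sigma\ne\beta_1$, with
$$b((m+1)Y)<\sigma\le\beta^*+2/Y .$$
Let $s$ be $\sigma$ or $\sigma+i\gamma^*$. Every zero other than $\rho_1$ with $\beta\ge\sigma$ has $|\gamma-\Im s|\ge Y$. In particular, Lemma 3 applies at $s$.

*A smoothed inequality.* Put $\ell=4\mathcal L$ and
$$G(z)=\frac{e^{-\ell z}-1}{z^2},\qquad K(z)=\frac\ell z+G(z)=\int_0^\ell(\ell-u)e^{-zu}du .$$
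Since $\Re K(it)=(1-\cos\ell t)/t^2\ge0$, the minimum principle gives $\Re K(z)\ge0$ for $\Re z\ge0$.

Take residues in $\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s+z,\chi)e^{\ell z}z^{-2}dz$, and use the Hadamard expansion $(L'/L)'(s,\chi)=\delta_\chi(s-1)^{-2}-\sum_\rho(s-\rho)^{-2}$. This gives
$$J(s,\chi):=\sum_{n\le e^\ell}\frac{\Lambda(n)\chi(n)}{n^s}(\ell-\log n)=-\ell\frac{L'}L(s,\chi)+\delta_\chi G(s-1)-\sum_\rho G(s-\rho).$$
Consider the zeros $\rho\ne\rho_1$ with $|\rho-s|>\eta$. By (B), those with $\beta\le\sigma$ contribute $O(\mathcal L/\eta^2)$, and the others contribute $O(e^{4\lambda_2}\mathcal L/Y)$. Both bounds are $o(\mathcal L^2)$, and so is $\ell/\eta$. Lemma 3 therefore gives
$$\Re J(s,\chi)\le\delta_\chi\Re K(s-1)+2(1-\delta_\chi)\mathcal L^2-\sum_{|\rho-s|\le\eta\ \text{or}\ \rho=\rho_1}\Re K(s-\rho)+o(\mathcal L^2),\tag{6}$$
where the sum is over zeros of $L(\cdot,\chi)$. Every $\rho\ne\rho_1$ in this sum has $\Re K(s-\rho)\ge0$. For $s=\sigma+i\gamma^*$ and $\chi=\chi^*$, the sum includes the term $K(\sigma-\beta^*)=(8+o(1))\mathcal L^2$.

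*Positivity.* Since $(1+\chi_1(n))(1+\Re\chi^*(n)n^{-i\gamma^*})\ge0$,
$$0\le\Re\bigl[J(\sigma,\chi_0)+J(\sigma,\chi_1)+J(\sigma+i\gamma^*,\chi^*)+J(\sigma+i\gamma^*,\chi^*\chi_1)\bigr].$$
Apply (6) to each term, keeping only the zeros $\rho_1$ and $\rho^*$. At each of the two points $s$, the pole and $\rho_1$ occur together or not at all, and
$$|K(s-1)-K(s-\beta_1)|\le e^{\ell(1-\sigma)}(1-\beta_1)\int_0^\ell(\ell-u)u\,du\le\Delta\mathcal L^2,\qquad \Delta:=\tfrac{32}3\lambda_1e^{4\lambda_2}.$$
If $\chi^*\notin\{\chi_0,\chi_1\}$, we get $0\le\Delta+6-8+o(1)$. Otherwise we get $0\le2\Delta+4-8+o(1)$. In both cases $\Delta\ge2-o(1)$, so $\lambda_1e^{4\lambda_2}\ge\frac3{16}-o(1)>\frac16$. ∎

## 7. Proof of (1)

If $\lambda_1\ge0.037$, use the table for $j<80$ and Lemma 5 with $\tau=0.26$ for $j\ge80$:
$$\begin{aligned}\sum_je^{-40\lambda_j}&\le2e^{-1.48}+e^{-2.8}+2e^{-3.92}+10e^{-5.2}+64e^{-8}+\frac{25}{0.26}e^{-5.72}\\&<0.456+0.061+0.040+0.056+0.022+0.316=0.951 .\end{aligned}$$

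If $\lambda_1<0.037$, Lemma 6 gives $e^{-4\lambda_2}\le6\lambda_1<0.222$, so $\lambda_2>\frac13$. Lemma 5 with $\tau=\lambda_2$ gives
$$\sum_{j\ge2}e^{-40\lambda_j}\le75e^{-6}e^{-4\lambda_2}\le450e^{-6}\lambda_1<2\lambda_1 .$$
By convexity, $e^{-40\lambda_1}\le1-20\lambda_1$ in this range. So the whole sum is at most $1-18\lambda_1$. This is at most $1-1/q$, because $\lambda_1\ge q^{-o(1)}$.

This proves (1), and with it Theorems 2 and 1. ∎

## 8. Why a theorem of Linnik type is unavoidable

No choice of groups, abelian or not, can remove the number theory. Apply the Haynes–White theorem with $r(p^a)-r(p^{a-1})=21a\log p$, and let $n$ be a large prime. Then $H=\operatorname{Fix}(T^n)$ is a group of order $\asymp n^{21}$, on which $T$ has orbits of size $1$ or $n$. Thus $|H|\equiv F_1(T)\not\equiv0\pmod n$.

For each prime dividing $|H|$, the number of Sylow subgroups is prime to $n$, so one of them is $T$-invariant. These invariant subgroups generate $H$, so $T$ acts non-trivially on one of them, say $P$. Counting orbits gives $|P|\equiv|P\cap\operatorname{Fix}(T)|\pmod n$. Hence the index $[P:P\cap\operatorname{Fix}(T)]$ is a prime power that exceeds $1$, is congruent to $1$ modulo $n$, and is $O(n^{21})$.

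So every proof of the Haynes–White theorem also proves this form of Linnik's theorem.
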